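\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Frobenius liftability with imperfect residue fields]{Frobenius liftability of surface singularities with imperfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
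\newcommand{\p}{\mathfrak{p}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{COR}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\begin{document}
\tolerance=9999

\begin{abstract}
We give a necessary and sufficient condition for a cusp with arbitrary $F$-finite residue field to be Frobenius liftable. It always holds over perfect fields, and it can fail in every characteristic. We then classify the Frobenius liftable normal $F$-finite surface singularities, and show that an $F$-pure demi-normal surface singularity that is not normal is always Frobenius liftable.
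\end{abstract}

\maketitle

\section{Introduction}

In this note, rings of characteristic $p>0$ are Noetherian and $F$-finite. Such a ring is \emph{Frobenius liftable} (\emph{$F$-liftable}) if it has a flat lifting to $\Z/p^2$ to which the Frobenius endomorphism also lifts. This condition was studied for projective varieties in \cite{MS87,AWZ21,AWZ23}, and for singularities in \cite{Zda18}.

Over an algebraically closed field, the two-dimensional case was settled by Kawakami and Takamatsu. They treated plt singularities in \cite{KT24}, and proved in \cite[Theorem A]{KT26} that every cusp is $F$-liftable. It follows that a normal surface singularity with reduced boundary is $F$-liftable exactly when it is $F$-pure, apart from the rational double point (RDP) $E_8^1$ in characteristic $5$ \cite[Corollary B]{KT26}.

These results do not cover the codimension two points of a variety of higher dimension, where the residue field is imperfect. Liftability at such points is a hypothesis in Langer's work on Bogomolov's inequality \cite{Lan22}. For imperfect residue fields, Kawakami and Sato determined the dual graphs of $F$-pure surface singularities \cite{KS26}. The Cartier operator on reflexive one-forms, whose splitting is equivalent to $F$-liftability, is known to be surjective at strongly $F$-regular points of codimension two \cite{KS25}, and more generally at $F$-pure and $F$-rational ones \cite[Proposition H]{Kaw26}. It is not surjective on some $F$-pure threefolds in characteristic two \cite[Theorem D]{Kaw26}.

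We remove the assumption on the residue field. Let $R^\sharp$ denote the completion of the strict henselization of a local ring $R$, and let $\kappa$ be its residue field. We call a finite subgroup $\Lambda\subset\kappa^\times/\kappa^{\times p}$ \emph{$p$-independent} if
\[
\dlog\colon \Lambda\otimes_{\F_p}\kappa\to\Omega^1_\kappa
\]
is injective. This is automatic if $\Lambda$ is cyclic. To a cusp or an ordinary simple elliptic singularity we attach a subgroup $\Lambda(R)\subset\kappa^\times/\kappa^{\times p}$, which is read off from the exceptional curve $E$ (Definition \ref{def:Lambda}). For a cusp, it consists of the elements of $\kappa^\times=\Pic^0(E)$ that are congruent modulo $p\Pic(E)$ to the restriction of an exceptional divisor.

\begin{theo}\label{thm:A}
Let $R$ be a cusp or an ordinary simple elliptic singularity, with arbitrary $F$-finite residue field. Then $\dim_{\F_p}\Lambda(R)\leq2$, and $R$ is $F$-liftable if and only if $\Lambda(R)$ is $p$-independent.
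\end{theo}

If the residue field is perfect, then $\Lambda(R)$ is trivial and we recover \cite[Theorem A]{KT26}. The full classification contains two further families of exceptions in characteristic two.

\begin{theo}\label{thm:B}
Let $R$ be a two-dimensional normal $F$-finite local ring, and let $B$ be a reduced divisor on $X=\Spec R$. Then $(X,B)$ is $F$-liftable if and only if it is $F$-pure and, in case $B=0$, the ring $R^\sharp$ is none of the following:
\begin{enumerate}
\item a cusp or an ordinary simple elliptic singularity for which $\Lambda(R)$ is not $p$-independent;
\item $\kappa[[x,y,z]]/(xyz+ax^2+by^2+z^n)$, where $p=2$, $n\geq2$ is even, and $a,b\in\kappa^\times$ generate a subgroup that is not $2$-independent;
\item $\kappa[[x,y,z]]/(xyz+ax^2+by^2+z^n)$, where $p=2$, $n\geq3$ is odd, and $a,b\in\kappa^\times$ satisfy $ab\notin\kappa^2$;
\item the RDP $E_8^1$, that is, $\kappa[[x,y,z]]/(z^2+x^3+y^5+xy^4)$ with $p=5$.
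\end{enumerate}
\end{theo}

No new exception appears among $F$-pure semi-log canonical singularities, such as degenerate cusps.

\begin{theo}\label{thm:C}
Let $R$ be a two-dimensional $F$-finite $F$-pure local ring which is demi-normal but not normal. Then $R$ is $F$-liftable.
\end{theo}

Non-normal $F$-liftable rings need not be $F$-pure \cite{Zda18}, and we do not classify them. For varieties we obtain the following.

\begin{COR}\label{cor:D}
Let $k$ be a perfect field of characteristic $p>0$.
\begin{enumerate}
\item A normal variety over $k$ which is $F$-pure and $F$-rational in codimension two is locally $F$-liftable outside a closed subset of codimension at least three.
\item For every $p$, the family of cusps
\[
xyz+t\,x^{2p}+(1+t)\,y^{2p}+z^{2p}=0\qquad(t\neq0,-1)
\]
is a normal $F$-pure threefold which is not $F$-liftable at any point of its singular curve.
\end{enumerate}
\end{COR}

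The proof of Theorem \ref{thm:A} starts, as in \cite{KT26}, by restricting the obstruction to the exceptional curve. The group containing the obstruction no longer vanishes, so we compute the class itself by Serre duality.

\section{Preliminaries}

\subsection{Notation and terminology}

A \emph{surface singularity} $(X,B)$ consists of the spectrum $X$ of a two-dimensional normal local ring $(R,\m)$ and a reduced divisor $B$. We set $U=X\setminus\{\m\}$. Differential forms are taken over $\F_p$ unless a base is indicated. A local ring $R$ is \emph{strictly complete} if $R=R^\sharp$. In that case we fix a coefficient field $\kappa\subset R$.

Let $E$ be the reduced exceptional divisor of the minimal resolution of $\Spec R^\sharp$. We call $R$ a \emph{cusp} if $E_{\ol\kappa}$ is a cycle of smooth rational curves or a rational curve with one node. We call it an \emph{ordinary simple elliptic singularity} if $E_{\ol\kappa}$ is an ordinary elliptic curve.

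On any resolution $Y\to X$ with exceptional divisor $E$, coherent sheaves have no $H^2$, and by \cite[Section 2]{Lip78}
\begin{equation}\label{eq:GR}
H^1(Y,\omega_Y)=0=H^1_E(Y,\sO_Y).
\end{equation}

\begin{defn}
A surface singularity $(X,B)$ is \emph{$F$-liftable} if there are a flat lifting $\wt R$ of $R$ to $\Z/p^2$, a lifting $\varphi\colon\wt R\to\wt R$ of Frobenius, and flat closed subschemes $\wt B_r\subset\Spec\wt R$ lifting the components of $B$, such that $\varphi^*\wt B_r=p\wt B_r$ over $U$. We write $\varphi(\wt f)=\wt f^{\,p}+p\,\delta(\wt f)$ with $\delta(\wt f)\in R$.
\end{defn}

The pair $(X,B)$ is \emph{$F$-pure} if there is a Frobenius splitting $\sigma\colon F_*R\to R$ compatible with $B$. We use the following standard facts (see \cite[Chapter 1]{BK05}, \cite{HW02}, \cite{ST14}).
\begin{enumerate}
\item[(F1)] Compatibly split subschemes are reduced. Their unions, intersections and irreducible components are compatibly split.
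\item[(F2)] A splitting $\sigma$ of $X$ determines a $\Q$-divisor $\Delta_\sigma\geq0$ with $(p-1)(K_X+\Delta_\sigma)\sim0$, and $(X,\Delta_\sigma)$ is lc. The compatible prime divisors are those of coefficient one. The splitting extends to any resolution on which the crepant pullback of $\Delta_\sigma$ is effective.
\item[(F3)] Splittings extend uniquely along \'etale maps, and hence to finite normal covers of $X$ that are \'etale over $U$.
\item[(F4)] If a splitting $\sigma$ of a ring $A'$ preserves a subring $A$, and $a\in A'$ satisfies $a^{p^e}\in A$, then $a=\sigma^e(a^{p^e})\in A$.
\end{enumerate}

\subsection{Cartier operator}

Let $D$ be a simple normal crossing (snc) divisor on a regular $F$-finite scheme $Y$. Locally $Y$ has a $p$-basis containing equations of the components of $D$. Thus we have the usual exact sequence of locally free sheaves
\begin{equation}\label{eq:C}
0\to B\Omega^1_Y\to Z\Omega^1_Y(\log D)\xrightarrow{C}\Omega^1_Y(\log D)\to0,
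\qquad B\Omega^1_Y\cong F_*\sO_Y/\sO_Y.
\end{equation}
Here $\sO_Y$ acts on exact and closed forms through $p$-th powers. We call a splitting $\xi$ of \eqref{eq:C} a \emph{Cartier section} of $(Y,D)$. If $\Omega^1_Y(\log D)$ has a basis consisting of forms $\dlog f$, then there is a unique Cartier section fixing this basis.

The next lemma is a form of the well-known relation between Frobenius liftings and Witt vectors (cf.\ \cite[Theorem 2.7]{AWZ23}).

\begin{lem}\label{lem:Witt}
A reduced ring $R$ is $F$-liftable if and only if $W_2(R)/p\to R$ has a ring section. Equivalently, some subring $\wt R\subset W_2(R)$ maps onto $R$ with kernel $pW_2(R)=\{(0,g^p)\mid g\in R\}$.
\end{lem}
\begin{proof}
A lifting gives a ring homomorphism $\wt R\to W_2(R)$, $\wt f\mapsto(f,\delta(\wt f))$, whose reduction modulo $p$ is a section. Conversely, a subring as in the statement is a flat lifting, since $p\cdot(f,g)=(0,f^p)$. It is preserved by the Witt vector Frobenius, since $(f^p,g^p)=(f,g)^p+(0,g^p)$.
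\end{proof}

For varieties over an algebraically closed field, the following criterion is \cite[Theorem 3.3]{KT24}. We give a proof that applies in our setting.

\begin{prop}\label{prop:Cartier}
A surface singularity $(X,B)$ is $F$-liftable if and only if $(U,B|_U)$ has a Cartier section. In this case $(X,B)$ is $F$-pure.
\end{prop}
\begin{proof}
Given a lifting, set $\xi(df)=f^{p-1}df+d\delta(\wt f)$. A local equation of $\wt B_r$ satisfies $\varphi(\wt b)=\wt b^{\,p}(1+pa)$, so $\xi(\dlog b)=\dlog b+da$. Hence $\xi$ is a Cartier section of the pair.

Conversely, let $\xi$ be a Cartier section. Then $\det\xi$ is a section of $C\colon F_*\omega_U(B)\to\omega_U(B)$. The formula $C(g\cdot\det\xi(\theta))=\sigma(g)\theta$ defines a splitting $\sigma$ of $U$, and hence of $X$. It is compatible with $B$ because $C(F_*\omega_U)\subset\omega_U$. In particular $H^0(U,B\Omega^1_U)=dR$. Set
\begin{equation}\label{eq:lift}
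\wt R=\{(f,g)\in W_2(R)\mid \xi(df)=f^{p-1}df+dg\}.
\end{equation}
Both sides of the defining equation are derivations on $W_2(R)$, so $\wt R$ is a subring. It maps onto $R$ because $\xi(df)-f^{p-1}df$ is killed by $C$. The kernel is $pW_2(R)$ by normality. Thus Lemma \ref{lem:Witt} applies.

Let $\p$ be the ideal of a component of $B$, and put $\wt\p=\wt R\cap W_2(\p)$. Let $b$ generate $\p R_\p$, and write $\xi(\dlog b)=\dlog b+da$ with $a\in R_\p$. Then $\wt b=(b,b^pa)$ solves the equation in \eqref{eq:lift}. Taking multiples of $\wt b$, we find for every $f\in\p$ a solution $(f,g)$ with $g\in\p R_\p$. The element $g-\sigma(g)^p$ does not depend on the solution, so it lies in $R\cap\p R_\p=\p$. Hence $\wt\p\to\p$ is surjective. Since $\wt\p\cap p\wt R=p\wt\p$, the ring $\wt R/\wt\p$ is a flat lifting of $R/\p$. Finally, $\wt b$ generates $\wt\p$ at $\p$, and $\varphi(\wt b)=\wt b^{\,p}\cdot(1,a^p)$.
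\end{proof}

\subsection{Base change}

\begin{lem}\label{lem:descent}
Let $(X,B)$ be a surface singularity.
\begin{enumerate}
\item Neither $F$-purity nor $F$-liftability changes when $R$ is replaced by $R^\sharp$.
\item Let $(X',B')\to(X,B)$ be a finite cover of degree prime to $p$ which is \'etale over $U$, where $B'$ is the pullback of $B$. Then $(X,B)$ is $F$-liftable if and only if $(X',B')$ is.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both conditions ask for the splitting of a map of finite $R$-modules. These maps commute with the faithfully flat base change $R\to R^\sharp$, because $F_*R\otimes_RR^\sharp=F_*R^\sharp$.

(2) The extension class of \eqref{eq:C} on $U$ pulls back to that on $U'$, and pullback on coherent cohomology is split by a multiple of the trace.
\end{proof}

If $R$ is strictly complete, let $\ol R$ be the completion of $R\otimes_\kappa\ol\kappa$. A bar will denote base change to $\ol R$. Let $\zeta$ generate the socle of the injective hull $H^2_\m(\sO_X(K_X))$ of $\kappa$. For an effective divisor $A$, Matlis duality gives
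\begin{equation}\label{eq:socle}
R\to F_*R(A)\text{ splits}\iff F(\zeta)\neq0\text{ in }H^2_\m(\sO_X(pK_X+A)).
\end{equation}

\begin{lem}\label{lem:bar}
Let $X$ be strictly complete and $F$-pure. Then $\ol X$ is normal and $F$-pure, and \eqref{eq:socle} holds for $(X,A)$ if and only if it holds for $(\ol X,\ol A)$. Moreover, $U$ and $\ol U$ have the same finite \'etale covers.
\end{lem}
\begin{proof}
The ring $R_\infty=R\otimes_\kappa\ol\kappa$ is local, Noetherian, henselian and $F$-finite, with maximal ideal $\m R_\infty$. Thus the injective hull of the residue field and its socle commute with base change to $R_\infty$ and $\ol R$, and both rings are $F$-pure (cf.\ \cite[Section 4]{Kaw26}). In particular $R_\infty$ is a domain. An element of its normalization has a $p^e$-th power in $R$, so $R_\infty$ is normal by (F4). By excellence, $\ol R$ is normal too. The assertion on \eqref{eq:socle} follows from flat base change. The last assertion holds because $R\to R_\infty$ is purely inseparable, and by Elkik's algebraization theorem for finite covers over henselian rings \cite[Th\'eor\`eme 5]{Elk73}.
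\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\begin{conv}
Let $R$ be a strictly complete cusp or ordinary simple elliptic singularity. Let $Y\to X$ be the minimal resolution, followed by the blow-up of the node if the exceptional curve is irreducible and nodal. The reduced exceptional divisor $E=\sum E_i$ is an ordinary elliptic curve, or a cycle of copies of $\PP^1_\kappa$ meeting at $\kappa$-points. By \eqref{eq:GR}, a generator of $\omega_E\cong\sO_E$ lifts to $\omega_Y(E)$, so $K_Y+E\sim0$. We set $\sE=\Omega^1_Y(\log E)$.

Frobenius is nonzero on the line $H^1(E,\sO_E)$. Hence $H^1_\et(Y,\Z/p)=H^1_\et(E,\Z/p)$ has order $p$. We fix a generator $\eta$, and use the same letter for its images in $H^1(\sO)$.
\end{conv}

\begin{defn}\label{def:Lambda}
Let $\nu$ be the \'etale sheaf $\sO_E^\times/\sO_E^{\times p}$, and let $[L]\in H^1_\et(E,\nu)$ denote the class of a line bundle $L$. We define
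\[
\Lambda(R)=\Bigl\{\lambda\in\kappa^\times/\kappa^{\times p}\Bigm| \eta\cup\lambda\in\textstyle\sum_i\F_p\,[\sO_E(E_i)]\Bigr\}.
\]
If $R$ is not strictly complete, we put $\Lambda(R)=\Lambda(R^\sharp)$.
\end{defn}

We call a vector bundle on $Y$ \emph{unipotent along $E$} if its restriction to each $E_i$ is a successive extension of copies of $\sO_{E_i}$. This property is preserved by duals and by $F^*$. It holds for $\sE$, because $\sE|_{E_i}$ has a filtration with quotients
\[
\Omega^1_\kappa\otimes_\kappa\sO_{E_i},\qquad \omega_{E_i/\kappa}(E-E_i)\cong\sO_{E_i},\qquad\sO_{E_i}.
\]
The next two lemmas adapt the argument of \cite[Section 3]{KT26}.

\begin{lem}\label{lem:van}
If $\sV$ is unipotent along $E$, then $H^1(Y,\sV(-E))=0$.
\end{lem}
\begin{proof}
Let $Z>0$ be an exceptional cycle, and choose a component $E_i$ of $Z$ with $Z\cdot E_i<0$. The kernel of $\sV(-E)|_Z\to\sV(-E)|_{Z-E_i}$ is $\sV\otimes\omega_{E_i/\kappa}(-Z)$, which has no $H^1$. By induction $H^1(Z,\sV(-E)|_Z)=0$ for all $Z$, and the theorem on formal functions applies.
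\end{proof}

\begin{lem}\label{lem:B}
Let $\sV$ be unipotent along $E$, and set $\sB_E=F_*\sO_E/\sO_E$. Then $H^1(Y,\sV\otimes B\Omega^1_Y)=H^1(E,\sV\otimes\sB_E)$, and the natural map
\[
H^1(E,\sV|_E)\otimes_\kappa B\Omega^1_\kappa\to H^1(E,\sV\otimes\sB_E)
\]
is surjective. It is bijective for $\sV=\sO_Y$.
\end{lem}
\begin{proof}
The kernel of $B\Omega^1_Y\to\sB_E$ is $F_*\sO_Y(-E)/\sO_Y(-E)$. So the first assertion follows from Lemma \ref{lem:van} applied to $F^*\sV$.

The cokernel of $\sO_E\otimes_\kappa B\Omega^1_\kappa\to\sB_E$ is $\mathcal Q_E=\Coker(\sO_E\otimes_\kappa F_*\kappa\to F_*\sO_E)$. The exact sequence
\begin{equation}\label{eq:nodes}
0\to\sO_E\to\bigoplus_i\sO_{E_i}\to\bigoplus_{\text{nodes}}\kappa\to0
\end{equation}
and the snake lemma give $\mathcal Q_E=\bigoplus_i\mathcal Q_{E_i}$. Since $E_i$ is rational or ordinary, $H^1(\mathcal Q_{E_i})=0$. Hence $H^1(\sV\otimes\mathcal Q_E)=0$, which proves surjectivity. Finally, $H^1(E,\sB_E)=\kappa\eta/\kappa^p\eta\cong B\Omega^1_\kappa$.
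\end{proof}

We now consider the $\kappa^p$-vector space
\[
N=\operatorname{Ker}\bigl(Z\Omega^1_\kappa\to H^1(Y,Z\Omega^1_Y(\log E)),\ \alpha\mapsto\eta\cup\alpha\bigr).
\]

\begin{prop}\label{prop:N}
$X$ is $F$-liftable if and only if $N$ contains no nonzero exact form.
\end{prop}
\begin{proof}
Suppose that $N\cap B\Omega^1_\kappa=0$. By Lemma \ref{lem:B}, the map $H^1(B\Omega^1_Y)\to H^1(Z\Omega^1_Y(\log E))$ is injective. Hence the connecting map $\partial\colon H^0(Y,\sE)\to H^1(B\Omega^1_Y)$ of \eqref{eq:C} is zero. By the same lemma, the extension class $o\in H^1(Y,\sE^\vee\otimes B\Omega^1_Y)$ comes from some
\[
o'\in H^1(E,\sE^\vee|_E)\otimes_\kappa B\Omega^1_\kappa .
\]
Every $s\in H^0(E,\sE|_E)$ lifts to a section $\wt s$ on $Y$ by Lemma \ref{lem:van}. Thus $\langle o',s\rangle=\partial\wt s=0$ in $H^1(\sO_E)\otimes_\kappa B\Omega^1_\kappa$. Since $\omega_E\cong\sO_E$, Serre duality gives $o'=0$. So $(Y,E)$ has a Cartier section, and $X$ is $F$-liftable by Proposition \ref{prop:Cartier}.

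Conversely, suppose that $X$ is $F$-liftable, and let $dc\in N$ with $c\in\kappa$. As \eqref{eq:C} splits on $U$, the class $\eta\cup dc$ vanishes in $H^1(U,B\Omega^1_U)$. Hence $c\eta=F(h)$ for some $h\in H^1(U,\sO_U)$. Applying a splitting $\sigma$, we get $h=\sigma(c)\eta$, so $(c-\sigma(c)^p)\eta=0$. By Lemma \ref{lem:van} and \eqref{eq:GR}, we have $\kappa\eta=H^1(Y,\sO_Y)\subset H^1(U,\sO_U)$, so the annihilator of $\eta$ is $\m$. Therefore $c\in\kappa^p$.
\end{proof}

To compute $N$, we pass to $E$. Let $\sZ_E\subset\bigoplus_iZ\Omega^1_{E_i}$ and $\wt\Omega_E\subset\bigoplus_i\Omega^1_{E_i}$ be the subsheaves of forms whose two pullbacks to each node agree in $\Omega^1_\kappa$. There is a map $\dlog\colon\nu\to\sZ_E$, and we write $c_1(L)\in H^1(E,\sZ_E)$ for the image of $[L]$.

\begin{lem}\label{lem:curve}
\begin{enumerate}
\item If the degree of a line bundle $L$ on every $E_i$ is divisible by $p$, then $[L]=\eta\cup\lambda$ for some $\lambda\in\kappa^\times$.
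\item There is $q\in\kappa^\times$ such that the kernel of $\eta\cup-\colon Z\Omega^1_\kappa\to H^1(E,\sZ_E)$ is $\kappa^p\dlog q$, and the kernel of $\eta\cup-\colon\kappa^\times/\kappa^{\times p}\to H^1_\et(E,\nu)$ is generated by $q$. For a cusp we can take $q=1$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may assume that $L\in\Pic^0(E)$. If $E$ is a cycle, then $\Pic^0(E)=H^1_\et(E,\Z)\otimes\kappa^\times$, which gives (1). Assertion (2) follows from the sequence defining $\sZ_E$, because $H^0(E_i,Z\Omega^1_{E_i})=Z\Omega^1_\kappa$.

Let $E$ be elliptic, and let $\pi\colon E'\to E$ be the \'etale isogeny defined by $\eta$. Its Galois group is generated by the translation $\gamma$ by a point $P$ of order $p$. Sections of $\nu$ are classes, modulo $p$-th powers, of rational functions whose divisor is divisible by $p$.

Since $\kappa$ is separably closed, $\pi$ is surjective on $\kappa$-points. So $L=\sO_E(\pi_*A)$ for a divisor $A$ of degree zero on $E'$. As $\gamma^*A\sim A$, we can write $\pi^*\pi_*A=pA+\dv(h)$, and $\gamma^*h/h$ is a constant times a $p$-th power. The function $h$ trivializes the $\nu$-torsor $[L]$ on $E'$, and the resulting cocycle is that constant. This proves (1).

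Choose $g$ with $\dv(g)=p(P)-p(O)$. In the same way $\gamma^*g/g$ is a constant $q$ times a $p$-th power, so $\eta\cup q=0$. Since $g$ is not a $p$-th power over $\ol\kappa$, the image of $\dlog g$ generates $\Omega^1_{E'/\kappa}$. Thus $H^0(E',\Omega^1_{E'})=\Omega^1_\kappa\oplus\kappa\dlog g$.

If $\eta\cup\alpha=0$, then $\alpha=\gamma^*\theta-\theta$ for a closed form $\theta=\beta+c\dlog g$, where $\beta\in\Omega^1_\kappa$ and $c\in\kappa$. From $d\beta+dc\wedge\dlog g=0$ we get $c\in\kappa^p$, and $\alpha=c\dlog q$. If moreover $\alpha=\dlog\lambda\neq0$, then applying $C$ gives $c\in\F_p$. This proves (2).
\end{proof}

Let $M_p\subset\bigoplus_i\F_pE_i$ be the kernel of the intersection matrix modulo $p$.

\begin{prop}\label{prop:span}
The group $\eta\cup\Lambda(R)$ is the image of $M_p$ in $H^1_\et(E,\nu)$, and $N$ is the $\kappa^p$-span of $\dlog\Lambda(R)$.
\end{prop}
\begin{proof}
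The $\kappa^p$-linear map
\[
\deg_j\colon H^1(E,\sZ_E)\to H^1(E_j,\Omega^1_{E_j/\kappa})=\kappa
\]
kills $\eta\cup Z\Omega^1_\kappa$ and sends $c_1(L)$ to $\deg L|_{E_j}$. Together with Lemma \ref{lem:curve}(1), this gives the first assertion.

By \eqref{eq:nodes} and the Cartier sequences of the $E_i$ and of the nodes, the sequence $0\to\sB_E\to\sZ_E\to\wt\Omega_E\to0$ is exact. A computation in a local $p$-basis shows that $\Omega^1_Y\to\wt\Omega_E$ is surjective with kernel $\sE(-E)$. Hence $Z\Omega^1_Y\to\sZ_E$ is surjective, and its kernel is an extension of $\sE(-E)$ by $F_*\sO_Y(-E)/\sO_Y(-E)$. Lemma \ref{lem:van} gives
\[
H^1(Y,Z\Omega^1_Y)=H^1(E,\sZ_E).
\]
From the residue sequence
\[
0\to Z\Omega^1_Y\to Z\Omega^1_Y(\log E)\to\bigoplus_i\sO_{E_i}^{\,p}\to0,
\]
we see that $\alpha\in N$ if and only if $\eta\cup\alpha=\sum_ia_i\,c_1(\sO_E(E_i))$ for some $a_i\in\kappa^p$. In particular $\dlog\Lambda(R)\subset N$.

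Conversely, applying the maps $\deg_j$ to such a relation gives $(a_i)\in M_p\otimes\kappa^p$. By the first assertion, $\eta\cup\alpha=\eta\cup\alpha'$ for some $\alpha'$ in the $\kappa^p$-span of $\dlog\Lambda(R)$. By Lemma \ref{lem:curve}(2), we have $\alpha-\alpha'\in\kappa^p\dlog q$ and $q\in\Lambda(R)$.
\end{proof}

\begin{lem}\label{lem:indep}
The subgroup generated by $\lambda_1,\dots,\lambda_s\in\kappa^\times$ is $p$-independent if and only if $\sum c_i\dlog\lambda_i=0$ implies $\sum c_i^p\dlog\lambda_i=0$ for all $c_i\in\kappa$.
\end{lem}
\begin{proof}
Since $\dlog$ is injective on $\kappa^\times/\kappa^{\times p}$, the first condition says that the space of relations in $\kappa^{\oplus s}$ is defined over $\F_p$. The second says that it is stable under the coordinatewise Frobenius. These are equivalent, as one sees from a basis in reduced echelon form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
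By Lemma \ref{lem:descent}, we may assume that $R$ is strictly complete. If $E$ is elliptic, then $\dim M_p\leq1$. If $E$ is a cycle, then an element of $M_p$ is determined by any two consecutive coefficients, so $\dim M_p\leq2$. Hence $\dim\Lambda(R)\leq2$ by Proposition \ref{prop:span} and Lemma \ref{lem:curve}(2).

Let $(\lambda_i)$ be a basis of $\Lambda(R)$. The elements of $N$ are the forms $\sum c_i^p\dlog\lambda_i$. Such a form is exact if and only if its image $\sum c_i\dlog\lambda_i$ under $C$ is zero. The theorem now follows from Proposition \ref{prop:N} and Lemma \ref{lem:indep}.
\end{proof}

\begin{rem}
The proof shows that a cusp is $F$-liftable unless its intersection matrix has corank two modulo $p$, and that an ordinary simple elliptic singularity is $F$-liftable unless $p$ divides $E^2$.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Until the proof of Corollary \ref{cor:D}, all surface singularities in this section are strictly complete.

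\subsection{Toric pairs}

We call $(X,\Gamma_1+\Gamma_2)$ a \emph{toric pair} if, on some resolution $Y$, the reduced preimage of the boundary is an snc chain $D=D_0+\dots+D_{n+1}$ with the following properties. The ends are the strict transforms of the prime divisors $\Gamma_1$ and $\Gamma_2$, the other components are copies of $\PP^1_\kappa$, and the nodes are $\kappa$-points.

Such an $X$ is rational, so a divisor on $Y$ of degree zero on all exceptional curves is principal \cite[Theorem 12.1]{Lip69}. In particular $K_Y+D\sim0$. Let $M$ be the group of principal divisors supported on $D$. Any two consecutive coefficients identify $M$ with $\Z^2$. A \emph{frame} is a homomorphism $\chi\colon M\to\operatorname{Frac}(R)^\times$ with $\dv_Y\chi(v)=v$ for all $v\in M$.

\begin{lem}\label{lem:toric}
For every frame $\chi$ and every Cartier section $\xi_\kappa$ of $\Spec\kappa$, there is a unique Cartier section of $(Y,D)$ that extends $\xi_\kappa$ and fixes $\dlog\chi(M)$. In particular, toric pairs are $F$-liftable and $F$-pure.
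\end{lem}
\begin{proof}
It suffices to show that the map
\[
(\Omega^1_\kappa\otimes_\kappa\sO_Y)\oplus(M\otimes\sO_Y)\to\Omega^1_Y(\log D)
\]
induced by $\dlog\chi$ is an isomorphism. Since $K_Y+D\sim0$, its determinant is an element of $R$. The map is bijective at a node of $D$, so the determinant is a unit.
\end{proof}

The next lemma is close to results of \cite{KS26}. The base change argument for split curves in its proof is that of \cite[Section 2]{GLP15}.

\begin{lem}\label{lem:index1}
Let $(X,B)$ be $F$-pure with $K_X+B\sim0$. Then one of the following holds:
\begin{enumerate}
\item $X$ is regular, and $B$ is zero or regular;
\item $(X,B)$ is a toric pair;
\item $B=0$, and $X$ is a cusp or an ordinary simple elliptic singularity;
\item $B=0$, and $\ol X$ is an RDP.
\end{enumerate}
In cases \textup{(1)} and \textup{(2)}, the pair is $F$-liftable.
\end{lem}
\begin{proof}
In case (1), the divisor $B$ is part of a toric boundary, so the last assertion follows from Lemma \ref{lem:toric}. Suppose that (1) fails. Let $\pi\colon Y\to X$ be the minimal resolution if $X$ is singular, and the blow-up of $\m$ otherwise. Write $K_Y+D=\pi^*(K_X+B)$. By the negativity lemma, the integral divisor $D$ is effective, and it either is zero or contains the whole exceptional curve $E=\sum E_i$.

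Assume that $D\neq0$. By (F2), the divisor $D$ is reduced, and a splitting $\sigma$ of $(X,B)$ extends to $Y$ compatibly with $D$. Let $Z\subset E$ be connected and compatibly split. Then $H^0(\sO_Z)$ is a purely inseparable extension of the image $\kappa$ of $R$, so it equals $\kappa$ by (F4). Thus $H^0(\sO_{E_i})=\kappa$, and $E_i$ meets $D-E_i$ in reduced $\kappa$-points. Adjunction gives
\[
2p_a(E_i)-2+E_i\cdot(D-E_i)=0.
\]
If every $E_i$ has genus zero, then each has a Cartier divisor of degree one, so $E_i\cong\PP^1_\kappa$. Hence $D$ is a cycle, or a chain whose ends lie over $B$, and (2) or (3) holds.

Otherwise $D=E$ is integral of genus one. By duality for $\kappa\subset\kappa^{1/p}$, the splitting of $E$ factors through a map $\sO_E^{1/p}\to\sO_E\otimes_\kappa\kappa^{1/p}$ which is linear over its target. This map sends $1$ to a nonzero element of $\kappa^{1/p}$. So the relative Frobenius of $E$ splits, and $E_{\ol\kappa}$ is Frobenius split. It is therefore ordinary elliptic or nodal, and (3) holds.

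Finally, assume that $D=0$. Then $B=0$ and $X$ is rational by \eqref{eq:GR}, so $\Cl(R)$ is finite \cite[Proposition 17.1]{Lip69}. Thus $U$ has no cyclic \'etale cover of large prime degree. By Lemma \ref{lem:bar}, neither has $\ol U$. Hence $\ol X$ is not as in (3), for the covers of the exceptional curve would extend to the resolution. The preceding argument applied to $\ol X$ shows that its minimal resolution is crepant. This is (4).
\end{proof}

\begin{lem}\label{lem:plt}
Let $(X,B)$ be $F$-pure.
\begin{enumerate}
\item If $B\neq0$ and $(\ol X,\ol B)$ is plt, then $B$ is part of a toric boundary of $X$.
\item If $B=0$ and $\ol X$ is strongly $F$-regular, then $X$ is $F$-liftable.
\item In all other cases, $(p-1)(K_X+B)\sim0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the minimal resolution of $\ol X$ is a chain, possibly empty, and the strict transform of $\ol B$ meets one end transversally \cite[Section 3.3]{Kol13}. Adding a curve at the other end, we obtain a toric pair $(\ol X,\ol B+A)$ with $A\neq0$.

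In (2), we use that $\ol X$ is the quotient of a formal plane by a linear action of a finite linearly reductive group scheme $G$, free off the origin \cite[Section 11]{LMMa}. The identity component $G^\circ$ is diagonalizable. So the quotient by $G^\circ$ is a toric Galois cover of $\ol X$, of degree prime to $p$ and \'etale over $\ol U$. By Lemma \ref{lem:bar}, it comes from a Galois cover $X'\to X$, which is $F$-pure by (F3). Averaging over the Galois group shows that $X'$ has residue field $\kappa$. By Lemma \ref{lem:descent}, we may replace $X$ by $X'$. Then we again have a toric pair $(\ol X,\ol B+A)$ with $A\neq0$.

In both cases, let $I\subset H^0(\sO_X(-K_X-B))$ be the submodule of sections that do not generate the sheaf. It is the whole module, or $\m$ times it if the module is free, and it commutes with base change to $\ol R$. Regard $F(\zeta)$ as an element of $H^2_\m(\sO_X(pK_X+(p-1)B))$, and consider
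\[
I\to H^2_\m(\sO_X(K_X)),\qquad s\mapsto s^{p-1}F(\zeta).
\]
This is a polynomial map on $I/\m^jI$ for $j\gg0$. By \eqref{eq:socle}, it is nonzero at the $\ol\kappa$-point given by $A$. As $\kappa$ is infinite, it is nonzero at some $s\in I$. Then $(X,B+\dv(s))$ is $F$-pure, $K_X+B+\dv(s)\sim0$, and $\dv(s)\neq0$. Lemma \ref{lem:index1} now gives (1) and (2).

For (3), let $\sigma$ be a splitting compatible with $B$. It suffices to show that $\Delta_\sigma\neq B$ leads to the hypothesis of (1) or (2). By Lemma \ref{lem:bar}, the pair $(\ol X,\ol{\Delta_\sigma})$ is lc. Since $\Delta_\sigma-B$ is effective and nonzero, $(\ol X,\ol B)$ is numerically plt, hence plt and $\Q$-factorial. If $B=0$, choose a nonzero nonunit $c\in\ol R$ and an integer $e$ with $\dv(c)\leq(p^e-1)\ol{\Delta_\sigma}$. Then the map $\ol R\to F^e_*\ol R$ sending $1$ to $c$ splits. Since $\ol R_c$ is regular, $\ol R$ is strongly $F$-regular \cite[Theorem 3.3]{HH89}.
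\end{proof}

\subsection{Rational double points}

Set $S=\kappa[[x,y,z]]$ and $\n=(x,y,z)$. Over an algebraically closed field, the $F$-pure RDPs that are not strongly $F$-regular are as follows (\cite{Art77}; see \cite[Table 1]{LMMb}). There is exactly one of each type $D_r$ for $p=2$, one of each type $E_6,E_7,E_8$ for $p=2,3$, and one of type $E_8$ for $p=5$. By Artin's tables, the Tjurina number equals the rank $r$ of the Dynkin diagram in the five cases
\begin{equation}\label{eq:five}
E_6^1,\ E_8^4\quad(p=2),\qquad E_7^1,\ E_8^2\quad(p=3),\qquad E_8^1\quad(p=5).
\end{equation}
The others have the equation $xyz+x^l+y^m+z^n$, where $r=l+m+n-2$ and
\begin{equation}\label{eq:three}
(p;l,m,n)=(2;2,2,n),\quad(2;2,3,4),\quad(3;2,3,3)
\end{equation}
for $D_{n+2}$, $E_7$, $E_6$, respectively. Indeed, these hypersurfaces are $F$-pure by Fedder's criterion. Their types are seen from the substitutions $x\mapsto x+y+z^j$ for $(2,2,2j)$; $x\mapsto x+y$ followed by $y\mapsto y+z^j$ for $(2,2,2j+1)$; $x\mapsto x+z^2$ for $(2,3,4)$; and $y\mapsto y-z$ for $(2,3,3)$.

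\begin{lem}\label{lem:forms}
If $\ol R$ is one of \eqref{eq:five}, then $R$ is defined by Artin's equation, which has coefficients in $\F_p$. If $\ol R$ is one of \eqref{eq:three}, then
\[
R\cong S/(xyz+ax^l+by^m+cz^n)\quad\text{with }a,b,c\in\kappa^\times.
\]
We may take $c=1$ in type $D$, and $a=b=1$ in type $E$.
\end{lem}
\begin{proof}
Write $R=S/(f)$, and let $f_0$ be the above equation of $\ol R$. Let $\mathcal K$ be the smooth algebraic group acting on the affine space $V=\n/\n^h$ by coordinate changes and multiplication by units. We take $h$ so large that equations of RDPs of rank at most $r$ are determined, up to these operations, by their images in $V$. This is possible over any field by Tougeron's implicit function theorem. Let $O\subset V$ be the orbit of $f_0$. It is a smooth variety, and $f\in O(\kappa)$.

\begin{cl}
The orbit of an RDP of type $D_r$ or $E_r$ has codimension at least $r+2$ in $V$.
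\end{cl}
\begin{proof}[Proof of the claim]
We work over $\ol\kappa$. For $r=4$, the equation has no linear part and its quadratic part is a square, which gives codimension at least six. Let $r>4$. Artin's equation can be written as the weighted homogeneous polynomial below plus at most one term of higher weight. In type $D$ this term has the form $xy^iz$.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{principal part}&\mu&\text{new type}\\ \hline
D_{2j}&z^2+x^2y+xy^j&y^{j-1}z&D_{2j-1}\\
D_{2j+1}&z^2+x^2y+y^jz&xy^j&D_{2j}\\
E_6&z^2+x^3+y^2z&x^2y&D_5\\
E_7&z^2+x^3+xy^3&y^2z&E_6\\
E_8&z^2+x^3+y^5&xy^3&E_7
\end{array}
\]
Adding $s\mu$ with $s\neq0$ gives, up to scaling, the principal part of the new type plus terms of higher weight. This is an RDP of the new type (see \cite[\S24]{Lip69}, \cite{GK90}). There are finitely many orbits of that type, so the given orbit lies in the boundary of one of them. The claim follows by induction on $r$.
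\end{proof}

In the cases \eqref{eq:five}, let $T=\{f_0\}$. In the cases \eqref{eq:three}, let $T\cong\mathbb G_m^3$ be the family of equations in the statement. Rescaling the variables shows that $T\subset O$, since $lmn-lm-mn-nl\neq0$. Consider the action map $\Phi\colon\mathcal K\times T\to O$. Writing $J_0=(\partial_xf_0,\partial_yf_0,\partial_zf_0)$, the image of $d\Phi$ at $(1,f_0)$ is
\[
(f_0)+\n J_0+T_{f_0}T\pmod{\n^h}.
\]

The space $S/((f_0)+J_0+T_{f_0}T)$ has dimension at most $r$. For \eqref{eq:five}, this is the value of the Tjurina number. For \eqref{eq:three}, the ideal $J_0$ is
\begin{equation}\label{eq:J}
(yz,\ xz,\ xy+nz^{n-1}),\qquad(yz,\ xz+y^2,\ xy),\qquad(yz+2x,\ xz,\ xy),
\end{equation}
respectively. In each case $S/((f_0)+J_0)$ is spanned by the $r+3$ monomials
\[
1,\quad x,\dots,x^l,\quad y,\dots,y^m,\quad z,\dots,z^n,
\]
and $T_{f_0}T$ is spanned by $x^l,y^m,z^n$.

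As $J_0$ has three generators, the image of $d\Phi$ has codimension at most $r+2$ in $V$. By the claim, $\Phi$ is smooth at $(1,f_0)$, and hence along $\mathcal K\times\{f_0\}$. This set maps onto $O$, so the fibre $\Phi^{-1}(f)$ has nonempty smooth locus. Since $\kappa$ is separably closed, the fibre has a $\kappa$-point. Thus $f$ is equivalent over $\kappa$ to a member of $T$. The final normalization is obtained by rescaling $x$, $y$ and the equation.
\end{proof}

Fix a flat lifting of $\kappa$ to $\Z/p^2$ with a Frobenius lifting. Extend it to a lifting $(\wt S,\varphi)$ of $S$ for which $\varphi$ raises $x,y,z$ to their $p$-th powers. For $0\neq f\in\n$, let $J$ be the ideal generated by $f$ and by $\partial f$ for \emph{all} derivations $\partial$ of $S$, including those coming from $\kappa$. The following is Zdanowicz's criterion \cite[Corollary 4.12]{Zda18} in our setting.

\begin{lem}\label{lem:hyp}
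Let $\wt f$ be a lifting of $f$. Then $S/(f)$ is $F$-liftable if and only if $\delta(\wt f)$ is a $p$-th power modulo $(f)+J^{[p]}$.
\end{lem}
\begin{proof}
Since $S$ has a finite $p$-basis, every flat lifting of $S/(f)$ has the form $\wt S/(\wt f+pg)$. Every Frobenius lifting on it is induced by $\varphi+p\vartheta$ for a derivation $\vartheta\colon S\to F_*S$. The map $\varphi+p\vartheta$ preserves $(\wt f+pg)$ if and only if $\delta(\wt f)+\vartheta(f)+g^p\in(f)$. Modulo $f$, the elements $\vartheta(f)$ run through $J^{[p]}$.
\end{proof}

\begin{prop}\label{prop:T}
Let $R=S/(f)$, where $f=xyz+ax^l+by^m+cz^n$ and $a,b,c\in\kappa^\times$.
\begin{enumerate}
\item If $l,m,n$ are positive multiples of $p$ and $c=1$, then $R$ is $F$-liftable if and only if $a,b$ generate a $p$-independent subgroup.
\item If $p=l=m=2$, $n\geq3$ is odd and $c=1$, then $R$ is $F$-liftable if and only if $ab\in\kappa^2$.
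\item If $(p;l,m,n)$ is $(2;2,3,4)$ or $(3;2,3,3)$ and $a=b=1$, then $R$ is $F$-liftable.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u=ax^l$, $v=by^m$, $w=cz^n$. Choose liftings of $a,b,c$, and set $\alpha=\delta(\wt a)/a^p$, $\beta=\delta(\wt b)/b^p$, $\gamma=\delta(\wt c)/c^p$. In all cases $xyz\in J$. The addition formula for $\delta$ therefore gives
\[
\delta(\wt f)\equiv\alpha u^p+\beta v^p+\gamma w^p+P\pmod{(f)+J^{[p]}},
\]
where $P$ is the integral polynomial $\bigl(u^p+v^p+w^p-(u+v+w)^p\bigr)/p$.

In (1) and (2) we take $\gamma=0$. The ring $\ol R$ is $F$-pure by Fedder's criterion, so its ideals are Frobenius closed. Consequently, if $\delta(\wt f)\equiv g^p$ with $g\in\ol R$, then $R$ is $F$-liftable if and only if the class of $g$ in $(S/J)\otimes_\kappa\ol\kappa$ lies in $S/J$.

(1) Here $xy,yz,xz\in J$, so $P\in J^{[p]}$ and $g=\alpha^{1/p}u+\beta^{1/p}v$. The elements $u,v$ are linearly independent in the socle of $S/(f,xy,yz,xz)$. The ring $S/J$ is the quotient of this ring by the elements $(\partial a/a)u+(\partial b/b)v$, where $\partial$ runs through the derivations of $\kappa$. Hence the dual of the span of $u,v$ in $S/J$ is
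\[
W=\{(c_1,c_2)\in\kappa^{\oplus2}\mid c_1\dlog a+c_2\dlog b=0\}.
\]
So $R$ is $F$-liftable if and only if $c_1\alpha^{1/p}+c_2\beta^{1/p}\in\kappa$ on $W$, that is, $c_1^pd\alpha+c_2^pd\beta=0$ on $W$. Applying the Cartier section of $\kappa$ defined by $\varphi$ to the equation of $W$, we get
\[
c_1^p(\dlog a+d\alpha)+c_2^p(\dlog b+d\beta)=0 .
\]
Thus the condition is that $c_1^p\dlog a+c_2^p\dlog b=0$ on $W$, and Lemma \ref{lem:indep} applies.

(2) Here $P=uv+uw+vw\equiv ab\,x^2y^2$, so $g=\alpha^{1/2}u+\beta^{1/2}v+(ab)^{1/2}xy$. In the quotient $S/(x^2,y^2,xz,yz,xy+z^{n-1})$ of $S/J$, we have $u=v=0$ and $xy\neq0$. Hence $F$-liftability forces $ab\in\kappa^2$. Conversely, if $b=as^2$, we take $\wt b=\wt a\,\wt s^{\,2}$, so that $\alpha=\beta$. Since $u+v=f-xyz-z^n\in J$, the class of $g$ is $as\,xy\in S/J$.

(3) The element $c$ is a $p$-th power or belongs to a $p$-basis of $\kappa$. We may therefore choose the liftings so that $\alpha=\beta=\gamma=0$. If $p=2$, then $xy,xz^2,yz\in J$ by \eqref{eq:J}, and
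\[
P=x^2y^3+cx^2z^4+cy^3z^4\in J^{[2]}.
\]
If $p=3$, then $xy,xz,y^2z,yz^2\in J$, and modulo $f$ we have
\[
P=-(u+v)(u+w)(v+w)\equiv(x^3yz-cy^3z^3)(y^3+cz^3)\in J^{[3]}.\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:descent} and Proposition \ref{prop:Cartier}, we may assume that $(X,B)$ is strictly complete and $F$-pure.

\emph{Step 1: the case $K_X+B\sim0$.} By Lemma \ref{lem:index1}, Lemma \ref{lem:plt}(2) and Theorem \ref{thm:A}, we may assume that $B=0$ and that $\ol X$ is an RDP which is not strongly $F$-regular. We apply Lemma \ref{lem:forms}. The cases \eqref{eq:three} are settled by Proposition \ref{prop:T}, and give the exceptions (2) and (3). In the cases \eqref{eq:five}, the equation is defined over $\F_p$. The condition of Lemma \ref{lem:hyp} over $\kappa$ then follows from the condition over $\ol\F_p$, and implies the condition over $\ol\kappa$. By \cite[Theorem A]{KT24}, it fails exactly for $E_8^1$ with $p=5$.

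\emph{Step 2: the case $K_X+B\not\sim0$.} All the exceptions are Gorenstein, so we must show that $(X,B)$ is $F$-liftable. By Lemmas \ref{lem:toric} and \ref{lem:plt}, we may assume that the order $\ell>1$ of $K_X+B$ in $\Cl(R)$ divides $p-1$. In particular $p$ is odd. Let $(X',B')$ be the index one cover. It is $F$-pure with residue field $\kappa$, and its Galois group $\langle\iota\rangle\cong\Z/\ell$ acts faithfully on the fibre of $\omega_{X'}(B')$ at the closed point. By Lemma \ref{lem:descent} and Step 1, we may assume that $B=0$, and it remains to show that $X'$ is not of type (1) or (4).

The singularity $\ol X$ is $F$-pure and is not an RDP. It is algebraizable \cite[Theorem 3.8]{Art69}, so it is $F$-liftable by \cite[Corollary B]{KT26}. By Lemma \ref{lem:descent}, so is $\ol{X'}$. This excludes (4).

Suppose that $X'$ is a cusp or is simple elliptic, and use the notation of Section \ref{sec:A} for $X'$. The line $H^1(E,\sO_E)$ is dual to the fibre of $\omega_{X'}$. Hence $\iota^*\eta=\varepsilon\eta$ with $\varepsilon\neq1$, and $\iota$ acts on $\eta\cup\Lambda$ by $\varepsilon$. We show that $\Lambda$ is cyclic, which excludes (1).

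If $E$ is elliptic, then $[\sO_E(E)]$ is invariant. So $\eta\cup\Lambda=0$, and $\Lambda$ is generated by $q$. Let $E$ be a cycle. Then $\iota$ reverses its orientation, and $\varepsilon=-1$. If $\dim\Lambda=2$, then $M_p\cong\eta\cup\Lambda$ by Proposition \ref{prop:span}, so $\iota$ acts on $M_p$ by $-1$. But $\iota$ fixes a component $E_i$ or exchanges two adjacent components $E_i,E_{i+1}$. Thus $a_i=0$, respectively $a_i+a_{i+1}=0$, for all $\sum a_jE_j\in M_p$. Since $a_i$ and $a_{i+1}$ determine an element of $M_p$, we get $\dim M_p\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) For each exception in Theorem \ref{thm:B}, the ring $\ol{R^\sharp}$ is a Gorenstein $F$-pure isolated singularity which is not strongly $F$-regular. So the socle of its top local cohomology is stable under Frobenius. The same then holds for $R$, and $R$ is not $F$-rational. Hence the reflexive Cartier operator of the variety splits at all points of codimension at most two. It splits on a neighbourhood of each of them, and \cite[Theorem 3.3]{KT24} applies.

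(2) The singular locus is $x=y=z=0$, so the hypersurface is normal. It is $F$-pure by Fedder's criterion. At the generic point of the singular curve, we have $\kappa=k(t)^{\mathrm{sep}}$. The forms $\dlog t$ and $\dlog(1+t)$ are independent over $\F_p$ but not over $\kappa$. By Proposition \ref{prop:T}(1), the threefold is not $F$-liftable at this point, and hence not at any of its specializations.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

We construct Cartier sections on the normalization and match them along the conductor. Liftings of globally $F$-split semi-log canonical surfaces are studied in a related way in \cite{BP25}.

\begin{lem}\label{lem:sharp}
Let $R$ be a reduced local ring. If $R^\sharp$ is $F$-liftable, then so is $R$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:Witt}, we must split the square-zero extension $W_2(R)/p$ of $R$ by $Q=F_*R/R$. Write $R=A/I$ with $A$ regular, local and $F$-finite \cite[Remark 13.6]{Gab04}. The class of the extension lies in
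\[
\Coker\bigl(\Hom_A(\Omega^1_A,Q)\to\Hom_R(I/I^2,Q)\bigr).
\]
We have $Q\otimes_RR^\sharp=F_*R^\sharp/R^\sharp$, and by assumption $R\to R^\sharp$ lifts to $W_2(R^\sharp)/p$. Hence the class vanishes after tensoring with $R^\sharp$. It is zero by faithful flatness.
\end{proof}

\begin{conv}
Let $R$ be as in Theorem \ref{thm:C}. Of demi-normality we only use that $R$ is $S_2$ and Gorenstein in codimension one. So we may assume that $R$ is strictly complete. Fix a splitting $\sigma$. Let $X_i=\Spec R_i$ be the components of the normalization, with conductors $B_i\subset X_i$. Then $\sigma$ extends to $X_i$ compatibly with $B_i$ (see \cite[Section 1.2]{BK05}, \cite{MS12}). Each $B_i$ is a reduced divisor, and it is nonzero because $\Spec R$ is connected in codimension one. We call the components of the $B_i$ \emph{branches}. By (F1) and (F4), the branches and their images in $\Spec R$ are regular.

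Let $L$ be the product of the function fields of the branches. By the Gorenstein condition, $L$ has degree two over the total ring of fractions of the non-normal locus. It is separable over this ring by (F4). Let $\tau$ be the resulting involution of $L$. It commutes with $\sigma$ by (F3). Since $R$ is $S_2$,
\begin{equation}\label{eq:glue}
R=\Bigl\{g\in\textstyle\prod_iR_i\Bigm|\text{the image of $g$ in $L$ is $\tau$-invariant}\Bigr\}.
\end{equation}
\end{conv}

A Cartier section of $(U_i,B_i|_{U_i})$ sends $db$ to $b^{p-1}db+b^pda$, where $b$ is a local equation of a branch. It therefore restricts to a Cartier section of the function field of that branch.

\begin{lem}\label{lem:glue}
Suppose that the pairs $(U_i,B_i|_{U_i})$ have Cartier sections $\xi_i$ whose restriction to $L$ commutes with $\tau$. Then $R$ is $F$-liftable.
\end{lem}
\begin{proof}
Define $\wt R\subset W_2(R)$ by imposing the equation \eqref{eq:lift} on every $X_i$. For $f\in R$, there is a unique $g\in\prod R_i$ that solves these equations and satisfies $\sigma(g)=0$. Its image in $L$ is the unique solution of the same conditions in $L$, so it is $\tau$-invariant. By \eqref{eq:glue} we have $g\in R$, and $\wt R\to R$ is surjective. The kernel is $pW_2(R)$ by (F4), so Lemma \ref{lem:Witt} applies.
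\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We construct $\xi_i$ as in Lemma \ref{lem:glue}.

\emph{Case 1: $p=2$, and $\tau$ preserves a branch $\Gamma\subset X_1$.} Let $\Gamma_0$ be the image of $\Gamma$ in $\Spec R$. Write $\sO_\Gamma=\sO_{\Gamma_0}[u]/(u^2+bu+a)$ with $u$ a unit. The different is generated by $b$, and $b$ is not a unit because $\kappa$ is separably closed. The divisor of $\sigma$ on $\Gamma$ is the pullback of its divisor on $\Gamma_0$ minus $\dv(b)$ \cite{ST14}. Both divisors of $\sigma$ have coefficient $0$ or $1$. Hence $b$ is a uniformizer of $\Gamma_0$, and the divisor of $\sigma$ on $\Gamma$ is zero.

In particular, the closed point of $X_1$ is not compatibly split. The divisor $\Delta_\sigma$ on $X_1$ is integral since $p=2$, so it equals $\Gamma$ by (F1). By Lemma \ref{lem:index1}, $X_1$ is regular, and so $R_1\cong\sO_\Gamma[[w]]$. By connectedness there is no other $X_i$. It thus suffices to find a $\tau$-invariant Cartier section of $\Gamma$, and to extend it by fixing $\dlog w$.

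Suppose that the residue of $a$ is not a square, and choose units $a,a_2,\dots,a_s$ of $\sO_{\Gamma_0}$ lifting a $2$-basis of $\kappa$. Since $b=u+a/u$, the forms $\dlog u$, $\dlog a$, $\dlog a_j$ generate $\Omega^1_\Gamma$, and so form a basis. Their $\F_2$-span is $\tau$-stable, because $\tau(u)=a/u$. If the residue of $a$ is a square, then the ramification index is two, and $\dlog b$ is regular on $\Gamma$. As the different is $(b)$, the invariant forms $\dlog b$, $\dlog a_j$ are a basis of $\Omega^1_\Gamma$, where now $(a_j)$ is a $2$-basis of $\kappa$. In either case, the Cartier section fixing the basis is $\tau$-invariant.

\emph{Case 2: $p$ is odd, or $\tau$ preserves no branch.} Every branch has degree prime to $p$ over its image, so every $R_i$ has residue field $\kappa$. By Lemmas \ref{lem:plt} and \ref{lem:index1}, each $(X_i,B_i)$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $B_i$ is contained in a toric boundary $\Gamma_1+\Gamma_2$ of $X_i$;
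\item[(b)] its index one cover is a toric pair with boundary $\Gamma_1+\Gamma_2$, and has degree $\ell>1$ dividing $p-1$.
\end{enumerate}
In (b), an element of the Galois group preserving $\Gamma_1$ and $\Gamma_2$ acts trivially on the fibre of the log canonical sheaf, as one sees by taking the residue at a node of the chain. Hence $\ell=2$, and the involution $\iota$ exchanges $\Gamma_1$ and $\Gamma_2$. In particular $B_i\cong\Gamma_1$ is irreducible.

On a toric pair, let $v_1\in M$ have coefficients $0,1$ along $D_0,D_1$, and define $v_2$ symmetrically. A frame $\chi$ determines uniformizers $s_j=\chi(v_j)|_{\Gamma_j}$. The restriction to $\Gamma_j$ of the Cartier section in Lemma \ref{lem:toric} is the unique one that extends $\xi_\kappa$ and fixes $\dlog s_j$.

In (b) we use only frames for which $\iota(\chi)/\chi$ takes values in $\{\pm1\}$. Such a frame is obtained by multiplying any frame $\chi$ by a square root of the unit-valued homomorphism $\iota(\chi)/\chi$. Its Cartier section is $\iota$-invariant, and so descends to $(U_i,B_i|_{U_i})$.

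Since the $v_j$ are primitive, frames can be modified as follows.
\begin{enumerate}
\item[(i)] In (a), multiplying $\chi$ by a homomorphism $M\to\kappa^\times$ rescales any one chosen $s_j$ by an arbitrary constant.
\item[(ii)] The uniformizers on the branches of $B_i$ can be multiplied, independently, by arbitrary units with constant term one.
\end{enumerate}
For (ii), note that $\Gamma_1\cap\Gamma_2$ is reduced. So such a unit on $\Gamma_1$ extends to a unit $w$ with $w|_{\Gamma_2}=1$. Choose $\rho\colon M\to\Z$ with $\rho(v_1)=1$, and put $\psi=w^\rho$. We multiply $\chi$ by $\psi$ in (a), and by $\psi\cdot\iota(\psi)$ in (b).

Each $X_i$ has at most two branches. Thus $\tau$ arranges the $X_i$ in a chain or a cycle, and pieces of kind (b) occur only at the ends of a chain. Choose frames successively along the chain or cycle. By (i), we can make the uniformizers agree to first order on all pairs of branches exchanged by $\tau$, except possibly the last pair. There they differ to first order by a constant $\lambda\in\kappa^\times$. By (ii), we can arrange that they agree exactly, up to the factor $\lambda$ on the last pair. If $\tau$ preserves a branch, then $p$ is odd, and (ii) allows us to replace its uniformizer $s$ by $(s-\tau s)/2$.

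Finally, choose $\xi_\kappa$ fixing $\dlog\lambda$. This is possible since $\lambda$ is a $p$-th power or belongs to a $p$-basis. The Cartier sections given by Lemma \ref{lem:toric} then satisfy the hypothesis of Lemma \ref{lem:glue}.
\end{proof}

\end{document}
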